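\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{propo}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{THM}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}(\mathsf{gr};\mathbb{Z})}
\newcommand{\AC}{C^{\bullet}_{d}}
\newcommand{\E}[1]{\mathrm{Ext}^{#1}_{\F}(\ab,S^{d}\circ\ab)}

\title[Integral extensions via divided powers]{On integral extensions between
the abelianization functor and its symmetric powers: a short proof via divided
powers}
\author{Claude}
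\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Vespa determined the groups $\mathrm{Ext}^1$, $\mathrm{Ext}^2$,
$\mathrm{Ext}^{d-1}$ and $\mathrm{Ext}^{d-2}$ from the abelianization functor on
free groups to its $d$-th symmetric power, over the integers. We give short,
self-contained proofs of these results, including the explicit generators. The
main simplification concerns $\mathrm{Ext}^2$. We read the relevant cocycles as
bilinear forms on a divided power algebra, and show that the class of such a
form is detected by its failure to be symmetric on a single pair of elements.
The arithmetic input is Legendre's formula for the $p$-adic valuation of a
factorial.
\end{abstract}

\maketitle

Homological algebra in the category of functors on free groups is one of the
tools used to study the stable homology of automorphism groups of free groups
(see \cite{DV,DPV}). The first examples to understand are the functors built from
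abelianization by multilinear algebra.

Write $\gr$ for the category of free groups of finite rank, $\F$ for the category
of functors from $\gr$ to abelian groups, $\ab\in\F$ for abelianization and $S^d$
for the $d$-th symmetric power. In \cite{Vespa}, Vespa shows that the groups
$\E{*}$ vanish rationally when $d\geq 2$. In \cite{Arone}, Arone finds a finite
complex which computes them integrally, and tabulates them for small $d$. Part of
his table is reproduced in Table \ref{table}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$i~\backslash~d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
1 & $\Z/2$ & $\Z/3$ & $\Z/2$ & $\Z/5$ & 0 & $\Z/7$ & $\Z/2$ & $\Z/3$\\
\hline
2 & 0 & $\Z/2$ & $\Z/3$ & $\Z/2$ & $\Z/10$ & 0 & $\Z/7$ & $\Z/2$\\
\hline
\end{tabular}
\medskip
\caption{$\E{i}$}\label{table}
\end{table}

In \cite{KV}, Kim and Vespa prove the next three theorems, and give a cocycle
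generating each cyclic summand. The purpose of this paper is to prove the same
statements, with the same generators, by a simpler argument.

\begin{THM}[Theorem \ref{thm:ext1}]\label{A}
For $d\geq 1$, we have:
\[
\E{1}\cong
\begin{cases}
\Z/p & \text{if $d=p^l$ with $p$ prime and $l\geq 1$},\\
0 & \text{otherwise}.
\end{cases}
\]
\end{THM}

\begin{THM}[Theorem \ref{thm:ext2}]\label{B}
For $d\geq 1$, we have:
\[
\E{2}\cong\bigoplus_{p\in J_d}\Z/p,
\]
where $J_d$ is the set of primes $p$ such that $d=p^n(p^m+1)$ for some $n\geq 0$
and $m\geq 1$.
\end{THM}

\begin{THM}[Theorem \ref{thm:top}]\label{C}
For $d\geq 2$, we have:
\[
\E{d-1}\cong\Z/2,\qquad
\E{d-2}\cong
\begin{cases}
\Z/3 & \text{if } d\in\{3,4\},\\
0 & \text{otherwise}.
\end{cases}
\]
\end{THM}

The substantial result is Theorem \ref{B}. Its proof in \cite{KV} solves the
cocycle equations modulo $p^N$ for every $N$. It rescales the complex by means of
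Granville's congruences for binomial coefficients, settles the case $p\nmid d$
through a case analysis on the digits of $d$, and then runs three inductions on
the $p$-adic valuation of $d$.

We keep from \cite{KV} the idea of lowering the degree by using torsion
coefficients, but we take the divisible group $\Q/\Zp$. A $1$-cocycle is then a
bilinear form satisfying
\[
f(uv,w)=f(u,vw)
\]
on a commutative algebra without unit, which has generators $y_i$ of weight $p^i$
with $y_i^p=py_{i+1}$. Two observations finish the proof. A symmetric cocycle is
determined by one of its values, and is therefore a coboundary. An arbitrary
cocycle is symmetric as soon as one argument is a product, so only the difference
$f(y_i,y_j)-f(y_j,y_i)$ with $i<j$ and $p^i+p^j=d$ can matter. This difference
is killed by $p$, since $py_j$ is a product. Theorem \ref{A} follows in a few
lines from the same description. For Theorem \ref{C} we claim no new idea: we
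condense the calculation of \cite{KV}, which is based there on a sketch by Arone.

Our method has classical antecedents in the cohomology of the additive group. The
first observation above is Lazard's lemma on symmetric $2$-cocycles \cite{Lazard}
for a divisible coefficient group; we prove it in full. The idea of approaching
that lemma through the divided power algebra appears in Hopkins' notes
\cite{Hopkins}, where it leads to an $\mathrm{Ext}$ computation over prime
fields. Carries in base $p$ are used in this subject by Hughes, Lau and Peterson
\cite{HLP}. Antisymmetrizing a cocycle is the usual commutator construction for
central extensions, and over a field of characteristic $p$ the non-symmetric
cocycles $x_1^{p^i}x_2^{p^j}$ are well known (see \cite[II, \S3]{DG}). Finally,
Arone's complex is dual to a weight component of the bar construction of a
divided power algebra. So the groups above are also accessible through Cartan's
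much more general integral calculations \cite{Cartan} (see Touz\'e
\cite{Touze}). None of these results is used below, and no resolution over the
divided power algebra is needed.

\subsection*{Organisation of the paper}
Sections \ref{sec:functors} and \ref{sec:complex} construct the complex $\AC$,
and Section \ref{sec:divided} describes it in terms of divided powers. Theorems
\ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:ext1},
\ref{sec:ext2} and \ref{sec:top} respectively. Appendix \ref{app} contains
Legendre's formula.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item $p$ is a prime, $v_p$ is the $p$-adic valuation, and $\Zp\subset\Q$ is the
ring of fractions with denominator prime to $p$.
\item $M=\Q/\Zp$. This $\Zp$-module is divisible, and its elements killed by $p$
form a group $M[p]\cong\Z/p$ generated by $\frac1p$.
\end{enumerate}

\section{Recollections on functors on free groups}\label{sec:functors}

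We first recall the standard projective resolution of $\ab$ (see
\cite{JP,DPV}). The functor $P_r\colon G\mapsto\Z[G^r]$ is the linearization of
the functor represented by the free group of rank $r$, so it is projective by the
Yoneda lemma. The augmentation makes
$\overline{P}\colon G\mapsto\Z[G]/\Z\cdot 1$ a direct summand of $P_1$. Hence
$\overline{P}^{\otimes r}$ is a direct summand of $P_1^{\otimes r}=P_r$, and is
projective too.

The group $\overline{P}^{\otimes r}(G)$ is the term of degree $r$ in the
normalized bar complex computing $H_*(G;\Z)$. The differential from degree $1$ to
degree $0$ is zero. For $G$ free, we have $H_1(G;\Z)=\ab(G)$ and $H_r(G;\Z)=0$
for $r\geq 2$. Therefore
\begin{equation}\label{resolution}
\cdots\to\overline{P}^{\otimes 3}\to\overline{P}^{\otimes 2}\to\overline{P}
\end{equation}
is a projective resolution of $\ab$.

\section{Recollections on Arone's complex}\label{sec:complex}

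Following \cite{KV}, let $\AC$ be the complex obtained by applying
$\mathrm{Hom}(-,S^d\circ\ab)$ to \eqref{resolution}, so that
\[
\E{i}=H^i(\AC).
\]
By the Yoneda lemma, the morphisms $P_r\to S^d\circ\ab$ are the maps
$(g_1,\dots,g_r)\mapsto F(\bar g_1,\dots,\bar g_r)$, where
$F\in\Z[x_1,\dots,x_r]$ is homogeneous of degree $d$ and $\bar g$ is the class of
$g$ in $\ab(G)$. Such a morphism factors through $\overline{P}^{\otimes r}$ if
and only if $F$ vanishes whenever one variable is set to $0$. Thus $C_d^{r-1}$ is
free on the monomials
\[
[a_1|\cdots|a_r]:=x_1^{a_1}\cdots x_r^{a_r},\qquad a_j\geq 1,\quad
a_1+\dots+a_r=d.
\]
The bar differential sends $F$ to
\[
F(x_2,\dots,x_{r+1})+\sum_{j=1}^r(-1)^jF(x_1,\dots,x_j+x_{j+1},\dots,x_{r+1})
+(-1)^{r+1}F(x_1,\dots,x_r).
\]
The monomials that miss a variable cancel in pairs, which leaves
\begin{equation}\label{delta}
\delta[a_1|\cdots|a_r]=\sum_{j=1}^r(-1)^j\sum_{0<k<a_j}\binom{a_j}{k}
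[a_1|\cdots|a_{j-1}|k|a_j-k|a_{j+1}|\cdots|a_r].
\end{equation}
Up to signs, this is the complex of \cite{Arone}. In \cite{KV}, the element
$[a_1|\cdots|a_r]$ is written $\langle n_1\cdots n_{r-1}\rangle$, where
$n_j=a_1+\dots+a_j$.

The complex $C_1^\bullet$ is concentrated in degree $0$, which proves Theorems
\ref{A} and \ref{B} for $d=1$. \emph{From now on, we assume that $d\geq 2$.}

\begin{Lemma}\label{lem:shift}
The groups $H^i(\AC)$ are finite, and the $p$-primary part of $H^i(\AC)$ is
isomorphic to $H^{i-1}(\AC\otimes M)$. If $x\in C_d^{i-1}$ and $\delta x$ is
divisible by $p$, then the class of $\frac1p\delta x$ corresponds to that of
$x\otimes\frac1p$.
\end{Lemma}

\begin{proof}
Give $\AC\otimes\Q$ the basis $[a_1|\cdots|a_r]/(a_1!\cdots a_r!)$, indexed by
the subsets $\{n_1<\dots<n_{r-1}\}$ of $\{1,\dots,d-1\}$. By \eqref{delta}, the
differential adds one element to a subset in all possible ways, with coefficient
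$(-1)^j$ when the new element is in position $j$. Up to sign and shift, this is
the augmented cochain complex of a non-empty simplex, so it is acyclic. Hence the
finitely generated groups $H^i(\AC)$ are finite. Moreover the connecting map
$H^{i-1}(\AC\otimes M)\to H^i(\AC)\otimes\Zp$ associated with
$0\to\Zp\to\Q\to M\to 0$ is an isomorphism. The last assertion is the definition
of this map.
\end{proof}

\section{Arone's complex and divided powers}\label{sec:divided}

Fix a prime $p$. For $a\geq 1$, put $\gamma_a=t^a/a!\in\Q[t]$ and
$D_a=\Zp\gamma_a$. Since $\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$, the sum
$D=\bigoplus_{a\geq 1}D_a$ is a commutative $\Zp$-algebra without unit. The
elements of $D_a$ are said to have \emph{weight} $a$.

We identify $C_d^{r-1}\otimes M$ with the group of $\Zp$-multilinear maps
$D^r\to M$ that vanish on homogeneous arguments of total weight other than $d$.
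The value of a cochain at $(\gamma_{a_1},\dots,\gamma_{a_r})$ is its coefficient
on $[a_1|\cdots|a_r]$. For a $0$-cochain $g$ and a $1$-cochain $f$, formula
\eqref{delta} now reads
\begin{equation}\label{forms}
(\delta g)(u,v)=-g(uv),\qquad (\delta f)(u,v,w)=f(u,vw)-f(uv,w).
\end{equation}

These formulas do not refer to a basis, so we may choose a better one. For
$i\geq 0$, put $e_i=(p^i-1)/(p-1)$ and $y_i=t^{p^i}/p^{e_i}$. Since
$e_{i+1}=pe_i+1$, we have
\begin{equation}\label{carry}
y_i^p=p\,y_{i+1}.
\end{equation}
If $a\geq 1$ has base-$p$ expansion $\sum_i\alpha_ip^i$, then
$\prod_iy_i^{\alpha_i}=t^a/p^{v_p(a!)}$ by Legendre's formula (Lemma
\ref{lem:legendre}). Hence
\begin{equation}\label{basis}
D_a=\Zp\cdot\prod_iy_i^{\alpha_i}.
\end{equation}
In particular, the $y_i$ lie in $D$ and generate it as an algebra.

\begin{Defn}
A \emph{word} is an unordered list of at least two letters $y_i$, repetitions
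allowed, of total weight $d$. We write $\pi(W)\in D_d$ for the product of the
letters of a word $W$. A \emph{carry} replaces $p$ copies of some $y_i$ by one
copy of $y_{i+1}$. It is allowed only if the word has more than $p$ letters, so
that the result is again a word.
\end{Defn}

\begin{Lemma}\label{lem:words}
Successive carries take every word to one and the same word $W_d$. The element
$\pi(W_d)$ generates the $\Zp$-module $pD_d$ if $d$ is a power of $p$, and $D_d$
otherwise.
\end{Lemma}

\begin{proof}
A carry shortens a word, so we eventually reach a word that allows no carry. If
each letter occurs in it fewer than $p$ times, then the multiplicities are the
base-$p$ digits of $d$, and $d$ is not a power of $p$ because there are at least
two letters. Otherwise the word consists of exactly $p$ copies of one letter
$y_{l-1}$, and $d=p^l$. In both cases the word is determined by $d$. The second
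assertion follows from \eqref{carry} and \eqref{basis}.
\end{proof}

\begin{Example}
For $p=2$ and $d=6$, a sequence of carries is
$y_0^6\to y_0^4y_1\to y_0^2y_1^2\to y_1^3\to y_1y_2=W_6$.
\end{Example}

\section{On \texorpdfstring{$\E{1}$}{Ext1}}\label{sec:ext1}

\begin{theorem}\label{thm:ext1}
If $d$ is not a prime power, then $H^1(\AC)=0$. If $d=p^l$, then
$H^1(\AC)\cong\Z/p$, and this group is generated by the class of
\[
-\frac1p\,\delta[d]=\sum_{0<k<d}\frac1p\binom{d}{k}[k|d-k].
\]
\end{theorem}

\begin{proof}
Let $p$ be any prime. By \eqref{forms}, the group $H^0(\AC\otimes M)$ consists of
the linear maps $g\colon D_d\to M$ that vanish on all products, that is, on all
the $\pi(W)$. By \eqref{carry} and Lemma \ref{lem:words}, this means that
$g(\pi(W_d))=0$. The condition is $g=0$ if $d$ is not a power of $p$, and $pg=0$
if it is. In the second case the group has order $p$ and is generated by
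$[d]\otimes\frac1p$. Now apply Lemma \ref{lem:shift}.
\end{proof}

In particular, we recover the familiar fact that $p$ divides $\binom{p^l}{k}$ for
$0<k<p^l$.

\section{Computation of \texorpdfstring{$\E{2}$}{Ext2}}\label{sec:ext2}

A prime $p$ lies in $J_d$ exactly when $d$ is a sum $p^i+p^j$ with $0\leq i<j$.
The pair $(i,j)=(n,n+m)$ is then unique, by uniqueness of the base-$p$ expansion.

\begin{theorem}\label{thm:ext2}
We have $H^2(\AC)\cong\bigoplus_{p\in J_d}\Z/p$. If $d=p^i+p^j$ with
$0\leq i<j$, then the summand $\Z/p$ is generated by the class of
\[
\frac1p\,\delta[p^i|p^j]=-\sum_{0<k<p^i}\frac1p\binom{p^i}{k}[k|p^i-k|p^j]
+\sum_{0<k<p^j}\frac1p\binom{p^j}{k}[p^i|k|p^j-k].
\]
\end{theorem}

By Lemma \ref{lem:shift}, we must compute $H^1(\AC\otimes M)$ for each prime $p$.
In this section, a \emph{cocycle} is a $1$-cocycle of $\AC\otimes M$. By
\eqref{forms}, it is a bilinear map $f\colon D\times D\to M$, concentrated in
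total weight $d$, such that
\begin{equation}\label{cocycle}
f(uv,w)=f(u,vw)\qquad\text{for all } u,v,w\in D.
\end{equation}

\subsection{Symmetric cocycles}

\begin{propo}\label{prop:sym}
A cocycle is a coboundary if and only if it is symmetric.
\end{propo}

\begin{proof}
Coboundaries are symmetric by \eqref{forms}. Conversely, let $f$ be a symmetric
cocycle. For a word $W$ with letters $u_1,\dots,u_r$, put
\[
f(W)=f(u_1,u_2\cdots u_r).
\]
This does not depend on the letter chosen as $u_1$. For $r=2$, this is the
symmetry of $f$. For $r\geq 3$, it follows from
$f(u_1,u_2v)=f(u_1u_2,v)=f(u_2,u_1v)$, where $v=u_3\cdots u_r$.

By \eqref{cocycle}, we have $f(u_1\cdots u_k,u_{k+1}\cdots u_r)=f(W)$ for all
$0<k<r$. Since the $y_i$ generate $D$, the values $f(W)$ determine $f$. Moreover,
if a carry takes $W$ to $W'$ and $v$ is the product of the untouched letters,
then
\[
f(W)=f(y_i^p,v)=p\,f(y_{i+1},v)=p\,f(W').
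\]
So, by Lemma \ref{lem:words}, a symmetric cocycle is determined by its value on
$W_d$.

The element $\pi(W_d)$ is a generator of $D_d\cong\Zp$, or $p$ times a generator.
As $M$ is divisible, there is a linear map $g\colon D_d\to M$ with
$g(\pi(W_d))=-f(W_d)$. The symmetric cocycles $f$ and $\delta g$ agree on $W_d$,
so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext2}}

\begin{proof}
For a cocycle $f$, consider the alternating form $c_f(u,v)=f(u,v)-f(v,u)$. By
Proposition \ref{prop:sym}, the map $f\mapsto c_f$ induces an injective
homomorphism on $H^1(\AC\otimes M)$. Since $D$ is commutative, three uses of
\eqref{cocycle} give
\[
f(uv,w)=f(u,vw)=f(uw,v)=f(w,uv).
\]
Thus $c_f$ vanishes whenever one of its arguments is a product. It is therefore
determined by the values $c_f(y_i,y_j)$ with $i<j$ and $p^i+p^j=d$.

If $p\notin J_d$, there is no such pair, and $H^1(\AC\otimes M)=0$.

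If $p\in J_d$, there is exactly one such pair, and by \eqref{carry}
\[
p\,c_f(y_i,y_j)=c_f(y_i,y_{j-1}^p)=0.
\]
Hence $H^1(\AC\otimes M)$ embeds in $M[p]\cong\Z/p$. By \eqref{delta}, the
non-zero coefficients of $\delta[p^i|p^j]$ have the form $\pm\binom{p^l}{k}$ with
$0<k<p^l$, so they are divisible by $p$. Therefore $[p^i|p^j]\otimes\frac1p$ is a
cocycle. It is not symmetric, since $i\neq j$, so its class is non-zero. We
conclude that $H^1(\AC\otimes M)\cong\Z/p$, generated by this class.

Lemma \ref{lem:shift} now gives both the group $H^2(\AC)$ and its generators.
\end{proof}

\begin{remark}
In the basis \eqref{basis}, the structure constants of $D$ are the $p$-parts of
the binomial coefficients. This accounts for the auxiliary complex of \cite{KV}:
it is $\AC\otimes\Z/p^N$ written in the dual basis.
\end{remark}

\section{Computation of \texorpdfstring{$\E{d-1}$ and $\E{d-2}$}{the last two
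Ext-groups}}\label{sec:top}

The group $C_d^{d-1}$ is free on $\omega=[1|\cdots|1]$. The group $C_d^{d-2}$ is
free on $b_1,\dots,b_{d-1}$, where $b_m$ has the entry $2$ in position $m$ and
the entry $1$ elsewhere.

\begin{theorem}\label{thm:top}
We have $H^{d-1}(\AC)\cong\Z/2$, generated by the class of $\omega$. If
$d\in\{3,4\}$, then $H^{d-2}(\AC)\cong\Z/3$, generated by the class of $b_1+b_2$.
Otherwise $H^{d-2}(\AC)=0$.
\end{theorem}

\begin{proof}
By \eqref{delta}, we have $\delta b_m=2(-1)^m\omega$. As $C_d^d=0$, this proves
the first assertion. It also shows that the elements
$z_m=(-1)^{m+1}(b_m+b_{m+1})$, for $1\leq m\leq d-2$, form a basis of the
cocycles of degree $d-2$.

Apart from entries equal to $1$, a basis element of $C_d^{d-3}$ has either one
entry $3$, in a position $m\leq d-2$, or two entries $2$, in positions
$m<n\leq d-2$. Its coboundary is, respectively,
\[
-3z_m\qquad\text{or}\qquad
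2(-1)^mb_{n+1}+2(-1)^nb_m=\pm2(z_m+\dots+z_n).
\]
So $H^{d-2}(\AC)$ is the vector space over $\Z/3$ with generators
$z_1,\dots,z_{d-2}$ and relations $z_m+\dots+z_n=0$ for $m<n$. For $d=2$ there is
no generator. For $d=3$ there is no relation, and for $d=4$ the only relation is
$z_1+z_2=0$; in both cases we get $\Z/3$, generated by $z_1=b_1+b_2$. For
$d\geq 5$, the relations give $z_{m+1}=-z_m$ and $z_1=z_1+z_2+z_3=0$, so the
group vanishes.
\end{proof}

\appendix

\section{An arithmetic result on factorials}\label{app}

We include the proof of the classical formula used in Section
\ref{sec:divided}.

\begin{Lemma}[Legendre]\label{lem:legendre}
If $a$ has base-$p$ expansion $\sum_i\alpha_ip^i$, then
$v_p(a!)=\sum_i\alpha_i\,\frac{p^i-1}{p-1}$.
\end{Lemma}

\begin{proof}
For $k\geq 1$, the number of multiples of $p^k$ in $\{1,\dots,a\}$ is
$\sum_{i\geq k}\alpha_ip^{i-k}$. Summing over $k$ gives
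$v_p(a!)=\sum_i\alpha_i(1+p+\dots+p^{i-1})$.
\end{proof}

\end{document}
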